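\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[defi]{Example}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}

\def\cc{\mathbb{C}}
\def\H{{\mathcal H}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\Z{{\mathcal Z}}
\def\R{{\mathcal R}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\tr{\mathrm{Tr}}
\def\id{\mathrm{Id}}
\def\supp{\mathrm{supp}\,}
\def\eps{\varepsilon}
\def\rhoinv{\rho^{\mathrm{inv}}}
\def\braket#1#2{\langle #1,#2\rangle}
\def\ketbra#1#2{|#1\rangle\langle#2|}

\title{Minimal enclosures and stationary states of quantum channels:\\ an elementary proof}
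\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.}
Carbone and Pautrat proved that the fast recurrent subspace of a quantum channel on a separable Hilbert space is an orthogonal sum of minimal enclosures, and they described all invariant states in terms of this sum. We give a short and self-contained proof of their theorem. It rests on the time average of a rank-one operator. Together with Bessel's inequality, this average produces the minimal enclosures; together with Schur's lemma, it determines the invariant states.

\section{Introduction}

One step in the evolution of an open quantum system is modelled by a quantum channel $\Phi$, acting on the trace-class operators of a Hilbert space $\H$. The iterates of $\Phi$ play the part of the powers of a transition matrix, and the first question about their long-time behaviour is to find the invariant states. For a Markov chain on a countable set the answer is classical: each positive recurrent class carries one stationary law, and every stationary law is a mixture of these. For a channel, the classes are replaced by subspaces called minimal enclosures, and an invariant state may also have off-diagonal terms between two of them.

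Baumgartner and Narnhofer \cite{BN} gave the complete picture in finite dimension (see \cite{MA} for a recent account). Carbone and Pautrat extended it to separable spaces, first for open quantum random walks \cite{CP1} and then for all channels \cite[Proposition 7.1 and Theorem 7.2]{CP}. The main obstacle in infinite dimension is to show that minimal enclosures exist. In \cite{CP} this is deduced from two theorems on operator algebras. By Frigerio and Verri \cite{FV}, the fixed points of the dual map on the fast recurrent subspace are the range of a normal conditional expectation, and by Tomiyama \cite{Tom} such a range is atomic. The invariant states are then found by means of Schrader's Perron--Frobenius theorem \cite{Sch}, a study of extremal invariant states, and a discussion of whether a sum of two minimal enclosures splits in one way or in several. The algebraic treatments \cite{DFSU,FSU,CJ} replace this second part by the structure theory of atomic von Neumann algebras. In those works atomicity is either assumed or again obtained from Tomiyama's theorem.

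The proof given here needs none of these results. Its tools are the Kraus form, the spectral theorem, the Banach--Alaoglu theorem and Zorn's lemma. Averaging $\ketbra xx$ in time gives a conserved observable $T_x$ whose mean in every invariant state $\rho$ is $\braket x{\rho x}$. An enclosure on which $T_x\geq\eps$ must therefore capture at least $\eps$ of the squared norm of $x$. Only finitely many orthogonal enclosures can do so, and hence one of them cannot be split further. The same observables separate the fixed points of $\Phi$, which reduces the description of the invariant states to Schur's lemma.

Section \ref{sec_channels} fixes the notation. Section \ref{sec_conserved} proves the facts we need on conserved observables, all of which are known. Section \ref{sec_minimal} contains the two arguments just described. The decomposition theorem is stated and proved in section \ref{sec_decomposition}, and section \ref{sec_examples} illustrates the proof on two examples.

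\section{Quantum channels and enclosures}\label{sec_channels}

We follow the terminology of \cite{CP}. Let $\H$ be a separable complex Hilbert space, $\mathcal I_1(\H)$ the space of trace-class operators, and $\mathcal B(\H)$ its dual, the space of bounded operators. The orthogonal projection on a closed subspace $\V$ is written $P_\V$. A state is an operator $\rho\geq0$ of trace one, and its support is $\supp\rho=(\ker\rho)^\perp$. Expanding the trace in an eigenbasis of $\rho$ shows that, for a bounded operator $T\geq0$,
\begin{equation}\label{eq_vanish}
\tr(\rho T)=0\quad\Longleftrightarrow\quad T\mbox{ vanishes on }\supp\rho.
\end{equation}

A quantum channel is a completely positive, trace-preserving linear map $\Phi$ on $\mathcal I_1(\H)$. Its adjoint $\Phi^*$, defined by $\tr(\Phi(X)T)=\tr(X\Phi^*(T))$, is positive, unital and weak-* continuous. By \cite{Kraus}, there are countably many bounded operators $V_k$ such that
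\[
\Phi(X)=\sum_kV_kXV_k^*,\qquad \Phi^*(T)=\sum_kV_k^*TV_k,\qquad \sum_kV_k^*V_k=\id,
\]
where the first series converges in trace norm and the other two strongly. We write
\[
\F=\{X\in\mathcal I_1(\H)\,:\,\Phi(X)=X\},
\]
and call the states in $\F$ invariant. The fast recurrent subspace $\R$ is the closed span of the supports of all invariant states, and $\D=\R^\perp$.

\begin{defi}
An enclosure is a closed subspace $\V$ such that $\Phi$ maps states supported in $\V$ to states supported in $\V$. It is minimal if it is nonzero and contains no enclosure other than $\{0\}$ and itself.
\end{defi}

\begin{lemma}\label{lem_enclosure}
A closed subspace $\V$ is an enclosure if and only if $\Phi^*(P_\V)\geq P_\V$. The support of an invariant state is an enclosure, and so is $\R$.
\end{lemma}

\begin{proof}
Let $N=\Phi^*(\id-P_\V)$, so that $0\leq N\leq\id$. For a state $\rho$, two applications of \eqref{eq_vanish} show that $\supp\Phi(\rho)\subset\V$ if and only if $N$ vanishes on $\supp\rho$. Thus $\V$ is an enclosure if and only if $N$ vanishes on $\V$, that is, $N\leq\id-P_\V$. If $\V$ is the closed span of the supports of some invariant states, then $N$ vanishes on each of these supports, hence on $\V$.
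\end{proof}

\section{Conserved observables}\label{sec_conserved}

We now relate enclosures to the fixed points of $\Phi^*$. The computation in the next lemma is a standard one, in the tradition of \cite{Lin,Fri}; see for instance \cite[Proposition 1]{CJ}.

\begin{lemma}\label{lem_commute}
Let $T$ be bounded and self-adjoint, with $\Phi^*(T)\geq T$. Then $\Phi^*(T)-T$ and all the commutators $TV_k-V_kT$ vanish on $\R$.
\end{lemma}

\begin{proof}
Let $\rho$ be an invariant state. The operator $\Phi^*(T)-T\geq0$ has mean zero in $\rho$, so it vanishes on $\supp\rho$. Hence $\Phi^*(T)\rho=T\rho$ and $\rho\,\Phi^*(T)=\rho T$. In the identity
\[
\sum_k(TV_k-V_kT)^*(TV_k-V_kT)=\Phi^*(T^2)-\Phi^*(T)\,T-T\,\Phi^*(T)+T^2,
\]
each of the four operators on the right therefore has mean $\tr(\rho T^2)$ in $\rho$. The left side has mean zero, so every commutator vanishes on $\supp\rho$. Finally, these supports span a dense subspace of $\R$.
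\end{proof}

\begin{coro}\label{cor_state}
An enclosure $\V$ which is not orthogonal to $\R$ contains the support of an invariant state. If $\V$ is also minimal, then it equals this support, and so $\V\subset\R$.
\end{coro}

\begin{proof}
Let $P=P_\V$, and choose an invariant state $\rho$ with $\tr(\rho P)>0$. Lemmas \ref{lem_enclosure} and \ref{lem_commute} give $V_kP\rho^{1/2}=PV_k\rho^{1/2}$, so that $\Phi(P\rho P)=P\Phi(\rho)P=P\rho P$. After normalization, $P\rho P$ is an invariant state, and its support is a nonzero enclosure contained in $\V$.
\end{proof}

More on the position of enclosures relative to $\R$ can be found in \cite{CG}. For our purposes, the corollary shows that it is enough to look inside $\R$. Since $\R$ is an enclosure, $\Phi$ restricts to a quantum channel on $\mathcal I_1(\R)$. This channel has the same invariant states as $\Phi$, and its enclosures are those of $\Phi$ that lie in $\R$. \emph{Until the end of section \ref{sec_minimal} we work with this restriction, that is, we assume $\H=\R$.} The space of conserved observables is
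\[
\M=\{T\in\mathcal B(\H)\,:\,\Phi^*(T)=T\}.
\]

\begin{prop}\label{prop_algebra}
The space $\M$ has the following properties.
\begin{enumerate}
\item It is a weak-* closed unital $*$-algebra, and it contains the spectral projections of its self-adjoint elements.
\item A closed subspace $\V$ is an enclosure if and only if $P_\V\in\M$. In particular, if $\W\subset\V$ are enclosures, then so is $\V\cap\W^\perp$.
\item If $S,T\in\M$ and $X\in\F$, then $SXT\in\F$.
\end{enumerate}
\end{prop}

\begin{proof}
The space $\M$ is spanned by its self-adjoint elements. By Lemma \ref{lem_commute} these commute with every $V_k$, hence with every $V_k^*$. Conversely, an operator commuting with every $V_k$ is fixed by $\Phi^*$. So $\M$ is the commutant of the operators $V_k,V_k^*$, which gives points 1 and 3. Point 2 follows from Lemmas \ref{lem_enclosure} and \ref{lem_commute}.
\end{proof}

The next lemma is the usual first step towards a mean ergodic theorem. We shall not need the later steps.

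\begin{lemma}\label{lem_average}
For every $x\in\H$ there is an operator $T_x\geq0$ in $\M$ such that
\begin{equation}\label{eq_average}
\tr(XT_x)=\braket x{Xx}\qquad\mbox{for all }X\in\F.
\end{equation}
\end{lemma}

\begin{proof}
The averages $S_n=\frac1n\sum_{m=0}^{n-1}(\Phi^*)^m(\ketbra xx)$ satisfy
\[
0\leq S_n\leq\|x\|^2\,\id,\qquad \|\Phi^*(S_n)-S_n\|\leq\|x\|^2/n,
\]
and $\tr(XS_n)=\braket x{Xx}$ for $X\in\F$. By the Banach--Alaoglu theorem they have a weak-* cluster point $T_x$. It is nonnegative, it satisfies \eqref{eq_average}, and it lies in $\M$ because $\Phi^*$ is weak-* continuous.
\end{proof}

\section{Minimal enclosures and invariant states}\label{sec_minimal}

We still assume $\H=\R$, and draw two consequences from \eqref{eq_average}. The first is the existence of minimal enclosures.

\begin{prop}\label{prop_existence}
Every nonzero enclosure $\V$ contains a minimal enclosure.
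\end{prop}

\begin{proof}
By Corollary \ref{cor_state} there is an invariant state $\sigma$ supported in $\V$. Choose $x$ with $\braket x{\sigma x}>0$, and let $T=P_\V T_xP_\V$, a nonnegative element of $\M$. By \eqref{eq_average}, $\tr(\rho T)=\braket x{\rho x}$ for every invariant state $\rho$ supported in $\V$. Taking $\rho=\sigma$ shows that $T\neq0$. So for some $\eps>0$ the spectral subspace $\Z$ of $T$ for the interval $[\eps,\infty)$ is nonzero. It lies in $\V$, and it is an enclosure by Proposition \ref{prop_algebra}.

Let $\W\subset\Z$ be any nonzero enclosure. By Corollary \ref{cor_state} there is an invariant state $\rho$ supported in $\W$. Since $\rho\leq P_\W$,
\begin{equation}\label{eq_key}
\|P_\W\,x\|^2\ \geq\ \braket x{\rho x}\ =\ \tr(\rho T)\ \geq\ \eps.
\end{equation}
By Bessel's inequality, a family of mutually orthogonal nonzero enclosures in $\Z$ has at most $\|x\|^2/\eps$ members. Take such a family with as many members as possible. Each member is minimal, since otherwise it could be split in two by point 2 of Proposition \ref{prop_algebra}.
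\end{proof}

\begin{remark}
Proposition \ref{prop_existence} says that $\M$ is atomic, so \eqref{eq_key} takes the place of the theorems of \cite{FV} and \cite{Tom}. We did not need the averages $S_n$ to converge, nor to define a normal conditional expectation. The idea of testing against one vector is akin to the observation, going back to Kadison and Singer \cite{KS}, that a conditional expectation onto a continuous maximal abelian algebra annihilates the rank-one operators.
\end{remark}

The second consequence concerns the part of a fixed point that lies between two minimal enclosures.

\begin{defi}
Two minimal enclosures $\V$ and $\W$ are equivalent, written $\V\sim\W$, if there is $Q\in\M$ with $Q^*Q=P_\V$ and $QQ^*=P_\W$. We call such a partial isometry $Q$ an equivalence from $\V$ to $\W$.
\end{defi}

This is an equivalence relation because $\M$ is a $*$-algebra.

\begin{prop}\label{prop_pair}
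A minimal enclosure $\V$ contains the support of exactly one invariant state $\rhoinv_\V$, and $\supp\rhoinv_\V=\V$. Moreover, for minimal enclosures $\V$ and $\W$:
\begin{enumerate}
\item if $\V\not\sim\W$, then $\V\perp\W$ and $P_\V\F P_\W=\{0\}$;
\item if $Q$ is an equivalence from $\V$ to $\W$, then
\[
P_\V\F P_\W=\cc\,\rhoinv_\V Q^*\qquad\mbox{and}\qquad\rhoinv_\W=Q\rhoinv_\V Q^*.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We begin with the argument of Schur's lemma. By Proposition \ref{prop_algebra} and minimality, a self-adjoint element of $P_\V\M P_\V$, viewed as an operator on $\V$, has no spectral projection other than $0$ and $P_\V$. Hence $P_\V\M P_\V=\cc P_\V$, and likewise for $\W$. Every $T\in P_\W\M P_\V$ therefore satisfies $T^*T=\|T\|^2P_\V$ and $TT^*=\|T\|^2P_\W$. If $\V\not\sim\W$, this forces $T=0$. If $Q$ is an equivalence from $\V$ to $\W$, then $Q^*T\in\cc P_\V$, and so $T=QQ^*T\in\cc Q$.

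Now let $X\in P_\V\F P_\W$. Then $X\in\F$ by Proposition \ref{prop_algebra}, and \eqref{eq_average} reads
\begin{equation}\label{eq_corner}
\braket x{Xx}=\tr\big(X\,P_\W T_xP_\V\big)\qquad\mbox{for all }x\in\H.
\end{equation}
If $\V\not\sim\W$, then $P_\W\M P_\V=\{0\}$. Thus $P_\W P_\V=0$, and $X=0$ by \eqref{eq_corner}. This is point 1.

If $Q$ is an equivalence from $\V$ to $\W$, then $P_\W T_xP_\V\in\cc Q$, and \eqref{eq_corner} shows that $\tr(XQ)=0$ implies $X=0$. So $P_\V\F P_\W$ has dimension at most one. The case $\W=\V$ gives the uniqueness of $\rhoinv_\V$, while Corollary \ref{cor_state} gives its existence and its support. By Proposition \ref{prop_algebra}, $\rhoinv_\V Q^*$ is a nonzero element of $P_\V\F P_\W$, and $Q\rhoinv_\V Q^*$ is an invariant state supported in $\W$. This proves point 2.
\end{proof}

\section{Irreducible decompositions and the structure of invariant states}\label{sec_decomposition}

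We return to an arbitrary channel. The preceding results apply to its restriction to $\R$, and operators on $\R$ are extended by zero on $\D$. The next two statements contain Proposition 7.1 and Theorem 7.2 of \cite{CP}.

\begin{prop}\label{prop_decomposition}
Let $\Phi$ be a quantum channel on a separable Hilbert space $\H$. Then $\R$ is the orthogonal sum of an at most countable family $(\V_i)_{i\in I}$ of minimal enclosures, which is nonempty if and only if $\Phi$ has an invariant state.

Take any such family and sort it into equivalence classes. Write $\V_\alpha$, $\alpha\in A$, for the enclosures that are alone in their class, and $(\V_{\beta,\gamma})_{\gamma\in C_\beta}$, $\beta\in B$, for the classes with at least two members, so that
\begin{equation}\label{eq_decomposition}
\H=\D\oplus\bigoplus_{\alpha\in A}\V_\alpha\oplus\bigoplus_{\beta\in B}\bigoplus_{\gamma\in C_\beta}\V_{\beta,\gamma}.
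\end{equation}
Call each $\V_\alpha$ and each $\bigoplus_{\gamma\in C_\beta}\V_{\beta,\gamma}$ a block. Then:
\begin{enumerate}
\item a minimal enclosure of $\Phi$ which is not orthogonal to a block is contained in that block;
\item no finer grouping has this property: if $i\neq j$ and $\V_i\sim\V_j$, then some minimal enclosure is orthogonal to neither $\V_i$ nor $\V_j$.
\end{enumerate}
\end{prop}

\begin{proof}
By Zorn's lemma there is a maximal family of mutually orthogonal minimal enclosures $\V_i\subset\R$, and by separability it is at most countable. The projection $P_\R-\sum_iP_{\V_i}$ belongs to $\M$. Its range is an enclosure which contains no minimal enclosure, so it is zero by Proposition \ref{prop_existence}. The family is empty exactly when $\R=\{0\}$.

Let $\W$ be a minimal enclosure which is not orthogonal to some $\V_i$. By Corollary \ref{cor_state}, $\W\subset\R$. By point 1 of Proposition \ref{prop_pair}, $\W$ is equivalent to $\V_i$, and is then orthogonal to every $\V_j$ outside the class of $\V_i$. So $\W$ lies in the block of $\V_i$, which proves point 1.

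For point 2, let $Q$ be an equivalence from $\V_i$ to $\V_j$. The projection on $\{x+Qx:x\in\V_i\}$ is $\frac12(P_{\V_i}+P_{\V_j}+Q+Q^*)\in\M$. This space is thus an enclosure, and it contains a minimal one. None of its nonzero vectors is orthogonal to $\V_i$ or to $\V_j$.
\end{proof}

Fix a decomposition \eqref{eq_decomposition}. Put $P_0=P_\D$ and, for $i\in I$, put $P_i=P_{\V_i}$ and $\rhoinv_i=\rhoinv_{\V_i}$. For distinct $i,j$ in the same class, that is, for $i=(\beta,\gamma)$ and $j=(\beta,\gamma')$ with $\gamma\neq\gamma'$, fix an equivalence $Q_{i,j}$ from $\V_i$ to $\V_j$. For a state $\rho$ and $i,j\in\{0\}\cup I$, write $\rho_{i,j}=P_i\rho P_j$.

\begin{theo}\label{theo_main}
The partial isometries $Q_{i,j}$ satisfy $\rhoinv_j=Q_{i,j}\,\rhoinv_i\,Q_{i,j}^*$. A state $\rho$ is invariant if and only if the following conditions hold:
\begin{enumerate}
\item $\rho_{0,0}=0$;
\item for $i\in I$, $\rho_{i,i}$ is a multiple of $\rhoinv_i$;
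\item for distinct $i,j$ in the same class, $\rho_{i,j}$ is a multiple of $\rhoinv_i\,Q_{i,j}^*=Q_{i,j}^*\,\rhoinv_j$;
\item every other $\rho_{i,j}$, with $i,j\in\{0\}\cup I$, is zero.
\end{enumerate}
In that case every $\rho_{i,j}$ is itself fixed by $\Phi$.
\end{theo}

\begin{proof}
The first relation is in Proposition \ref{prop_pair}, and multiplying it on the left by $Q_{i,j}^*$ gives the equality in point 3. If $\rho$ is invariant, then $P_0\rho=\rho P_0=0$ by the definition of $\R$, and the terms $\rho_{i,j}$ with $i,j\in I$ are given by Proposition \ref{prop_pair}.

Conversely, let $\rho$ be a state satisfying points 1 to 4. Every $\rho_{i,j}$ lies in $\F$, by point 3 of Proposition \ref{prop_algebra}. As the finite set $J$ increases to $I$, the sums $\sum_{i,j\in J}\rho_{i,j}$ converge to $\rho$ in trace norm. Hence $\rho\in\F$.
\end{proof}

\begin{remark}
Every decomposition constructed in \cite{CP} is of the form \eqref{eq_decomposition}. There, each group of enclosures is grown from a single one by adjoining minimal enclosures not orthogonal to the sum already built. By Proposition \ref{prop_decomposition}, this process never leaves a block (point 1) and cannot stop before filling it (point 2). The clause of \cite[Proposition 7.1]{CP} that $A$ and $B$ are not both empty presupposes an invariant state; see Example \ref{ex_unitary}.
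\end{remark}

\begin{remark}
The tensor form used in \cite{BN,DFSU} follows directly. In each class $C\subset I$ choose an index $o=o(C)$ and equivalences $Q_j$ from $\V_o$ to $\V_j$, and take $Q_{i,j}=Q_jQ_i^*$. The unitary map $e_j\otimes x\mapsto Q_jx$ identifies $\ell^2(C)\otimes\V_o$ with the block, and $\ketbra{e_i}{e_j}\otimes\rhoinv_o$ with $\rhoinv_iQ_{i,j}^*$. The invariant states are then exactly the operators $\bigoplus_C\tau_C\otimes\rhoinv_{o(C)}$ with $\tau_C\geq0$ and $\sum_C\tr\,\tau_C=1$. In particular, each of the terms in point 3 can be nonzero.
\end{remark}

\begin{remark}
It is noted in \cite[Remark 3.5]{CP} that complete positivity can be weakened to $2$-positivity. This is also true of the present proof. The Kraus operators served only to obtain Corollary \ref{cor_state} and Proposition \ref{prop_algebra}. We derive both from the Schwarz inequality $\Phi^*(S^*S)\geq\Phi^*(S)^*\Phi^*(S)$, which holds for every unital $2$-positive map \cite{Choi}.

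First, $\F$ is spanned by invariant states. Indeed, let $X=X_+-X_-$ be a self-adjoint element of $\F$, and let $E$ project on the support of $X_+$. The equality $\tr\,\Phi(X_+)=\tr\,X_+=\tr(E\Phi(X))$ can be written
\[
\tr\big((\id-E)\Phi(X_+)\big)+\tr\big(E\,\Phi(X_-)\big)=0.
\]
Both terms vanish, so \eqref{eq_vanish} gives $\Phi(X_+)=E\Phi(X)=X_+$.

Next, let $T=T^*$ satisfy $\Phi^*(T)\geq T$, and let $\rho$ be an invariant state. As in Lemma \ref{lem_commute}, $\Phi^*(T)=T$ on $\R$. The sesquilinear form
\[
d(S,S')=\tr(\rho\,S^*S')-\tr\big(\rho\,\Phi^*(S)^*\Phi^*(S')\big)
\]
is nonnegative, and $d(T,T)=0$. By the Cauchy--Schwarz inequality,
\[
0=d(S,T)=\tr\big(S^*(T\rho-\Phi(T\rho))\big)\qquad\mbox{for all }S.
\]
So $T\rho\in\F$. By linearity and taking adjoints, $T\F\subset\F$ and $\F T\subset\F$. This gives $P\rho P\in\F$ in Corollary \ref{cor_state}, and point 3 of Proposition \ref{prop_algebra}.

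Finally, let $\H=\R$. Then $\Phi^*(T)\geq T$ implies $T\in\M$, which gives point 2. By the Schwarz inequality it also gives $S^*S\in\M$ for $S\in\M$, so $\M$ is a $*$-algebra by polarization. Being unital and weak-* closed, it contains the spectral projections of its self-adjoint elements. This is point 1.
\end{remark}

\section{Examples}\label{sec_examples}

\begin{example}[Markov chains]
Take a Markov chain on a countable set $E$, all of whose states are positive recurrent, and let $p_{i,j}$ be the probability of a jump from $j$ to $i$. The operators $\sqrt{p_{i,j}}\,\ketbra{e_i}{e_j}$ define a channel on $\ell^2(E)=\R$. The algebra $\M$ consists of the bounded diagonal operators that are constant on each communication class. If $C$ is the class of $j$ and $\pi$ its stationary law, then $T_{e_j}=\pi_jP_{\ell^2(C)}$. So for $\V=\H$ and $x=e_j$, the enclosure $\Z$ in the proof of Proposition \ref{prop_existence} is $\ell^2(C)$. Since $\M$ is commutative, distinct minimal enclosures are never equivalent, and $B$ is empty.
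\end{example}

\begin{example}[unitary evolutions]\label{ex_unitary}
Let $\Phi(X)=UXU^*$ with $U$ unitary. An invariant state is compact and commutes with $U$, so $\R$ is the closed span of the eigenvectors of $U$. The minimal enclosures in $\R$ are the lines spanned by eigenvectors, and the blocks are the eigenspaces. If $x\in\R$ has components $x_\lambda$ in the eigenspaces, then $T_x=\sum_\lambda\ketbra{x_\lambda}{x_\lambda}$.

If $U$ is multiplication by $e^{it}$ on $L^2([0,1])$, then $\R=\{0\}$, and $A$ and $B$ are both empty. The fixed points of $\Phi^*$ still form an algebra, namely $L^\infty([0,1])$, but it has no minimal projection. Thus Proposition \ref{prop_existence} does not follow from the algebraic properties in Proposition \ref{prop_algebra} alone: the invariant states in \eqref{eq_key} are needed.
\end{example}

\begin{thebibliography}{99}

\bibitem{BN} B.~Baumgartner and H.~Narnhofer. The structures of state space concerning quantum dynamical semigroups. \emph{Rev. Math. Phys.} 24 (2012), 1250001.

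\bibitem{CG} R.~Carbone and F.~Girotti. Absorption in invariant domains for semigroups of quantum channels. \emph{Ann. Henri Poincar\'e} 22 (2021), 2497--2530.

\bibitem{CJ} R.~Carbone and A.~Jen\v{c}ov\'a. On period, cycles and fixed points of a quantum channel. \emph{Ann. Henri Poincar\'e} 21 (2020), 155--188; arXiv:1905.00857.

\bibitem{CP} R.~Carbone and Y.~Pautrat. Irreducible decompositions and stationary states of quantum channels. \emph{Rep. Math. Phys.} 77 (2016), 293--313. Statements are numbered as in arXiv:1507.08404.

\bibitem{CP1} R.~Carbone and Y.~Pautrat. Open quantum random walks: reducibility, period, ergodic properties. \emph{Ann. Henri Poincar\'e} 17 (2016), 99--135.

\bibitem{Choi} M.-D.~Choi. A Schwarz inequality for positive linear maps on $C^*$-algebras. \emph{Illinois J. Math.} 18 (1974), 565--574.

\bibitem{DFSU} J.~Deschamps, F.~Fagnola, E.~Sasso and V.~Umanit\`a. Structure of uniformly continuous quantum Markov semigroups. \emph{Rev. Math. Phys.} 28 (2016), 1650003.

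\bibitem{FSU} F.~Fagnola, E.~Sasso and V.~Umanit\`a. Relationships between the decoherence-free algebra and the set of fixed points. arXiv:1712.00637.

\bibitem{Fri} A.~Frigerio. Stationary states of quantum dynamical semigroups. \emph{Comm. Math. Phys.} 63 (1978), 269--276.

\bibitem{FV} A.~Frigerio and M.~Verri. Long-time asymptotic properties of dynamical semigroups on $W^*$-algebras. \emph{Math. Z.} 180 (1982), 275--286.

\bibitem{KS} R.~V.~Kadison and I.~M.~Singer. Extensions of pure states. \emph{Amer. J. Math.} 81 (1959), 383--400.

\bibitem{Kraus} K.~Kraus. General state changes in quantum theory. \emph{Ann. Physics} 64 (1971), 311--335.

\bibitem{Lin} G.~Lindblad. On the generators of quantum dynamical semigroups. \emph{Comm. Math. Phys.} 48 (1976), 119--130.

\bibitem{MA} N.~Mousset and N.~H.~Amini. State space decomposition of quantum dynamical semigroups. arXiv:2506.05269.

\bibitem{Sch} R.~Schrader. Perron--Frobenius theory for positive maps on trace ideals. In \emph{Mathematical Physics in Mathematics and Physics}, Fields Inst. Commun. 30, Amer. Math. Soc., 2001, 361--378.

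\bibitem{Tom} J.~Tomiyama. On the projection of norm one in $W^*$-algebras, III. \emph{T\^ohoku Math. J.} 11 (1959), 125--129.

\end{thebibliography}

\end{document}
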